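\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

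\begin{document}

\title[Rare events at every point in holomorphic dynamics]{Rare events at every point for rational maps and endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hitting times, point processes, extremal index, Julia sets, Cremer points, equilibrium states, real-analytic sets}
\subjclass[2020]{37A50, 37F10, 37F80, 60G55, 60G70}

\begin{abstract}
We study the visits of orbits to shrinking discs centred at an arbitrary point of the Julia set of an arbitrary rational map, for the measure of maximal entropy and for the equilibrium states of H\"older potentials with a pressure gap. The limit is a standard Poisson process if and only if the centre is not periodic or is a Cremer point. At repelling periodic points it is compound Poisson with geometric multiplicities. For the measure of maximal entropy of any holomorphic endomorphism of $\PP^k$, we prove the Poisson law at every non-periodic point of its support outside the exceptional set. Nothing is assumed about the critical orbits. The main tool is a uniform power bound for the mass of the sublevel sets of real-analytic functions. It also shows that preimages equidistribute exponentially fast on balls, uniformly in the centre and the radius, away from the exceptional set.
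\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The visits of a chaotic orbit to a small ball, with time rescaled by the measure of the ball, form a Rare Events Point Process (REPP). For many systems this process is known to become Poisson as the ball shrinks to a typical centre. In extreme value theory, however, the centre is the point where an observable is maximal, and there is no reason for it to be typical. One therefore wants to know the limit at every point.

The expected answer is the dichotomy put forward by Freitas, Freitas and Todd \cite{FFT12,FFT13}: visits are isolated and Poisson at each non-periodic point, and come in clusters of geometrically distributed size at each periodic point. Versions of it were proved for conformal repellers in \cite{FP12}, and under a spectral gap or strong decay of correlations for discontinuous observables in \cite{Kel12,AFV15}. Inducing extended it to maps with a neutral fixed point \cite{FFTV16,Zwe19}. Bansard-Tresse and Freitas \cite{BF23} then treated doubly intermittent maps, and quadratic maps with a pre-periodic critical point. Their analysis of the latter depends on the critical orbit being finite.

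Holomorphic dynamics is a natural place to ask whether the dichotomy survives with no control of the critical orbits at all, since every rational map, and every endomorphism of $\PP^k$, has a canonical invariant measure. Here the known results concern typical centres or dynamically defined targets. For rational maps, Haydn \cite{Hay00} obtained the Poisson law at almost every point, and Haydn and Vaienti \cite{HV09} obtained compound Poisson laws for cylinders around periodic points. Pawelec, Urba\'nski and Zdunik \cite{PUZ16} proved the exponential law for balls with almost every centre, along all radii in the conformal case and along a large set of radii in $\PP^k$. The obstacle is geometric. One usually needs thin annuli to be light compared with the ball they surround. At a prescribed centre this cannot be expected, because the measure need not be doubling and the mass of a ball may be smaller than every power of its radius.

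In this paper we decide, for every rational map and every point $\zeta$ of its Julia set, whether the visits to discs around $\zeta$ cluster. The result, Theorem~\ref{thm:rational}, applies to the measure of maximal entropy and to the equilibrium state of each H\"older potential whose supremum is smaller than its pressure. The dichotomy holds at all non-periodic points and at all repelling periodic points, and clustering occurs at all parabolic points. At Cremer points the dichotomy is false: these points are periodic, yet the limit is a standard Poisson process. In higher dimension, Theorem~\ref{thm:Pk} gives the Poisson law for the measure of maximal entropy of every endomorphism of $\PP^k$, at every non-periodic point of its support outside the exceptional set. That set is empty for a generic map. The targets may be balls or exceedance sets of a real-analytic observable. At parabolic points with multiplier different from $1$, and at general periodic points in higher dimension, we prove that all limits are compound Poisson and bound their extremal index, but we do not claim that the limit is unique.

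The main work is in Section~\ref{sec:analytic}. We show that the set where a normalised real-analytic function is smaller than $\delta$ has mass $O(\delta^\alpha)$, uniformly in any finite-dimensional space of functions. For holomorphic polynomials and the measure of maximal entropy, this follows from the exponential estimates of Dinh, Nguy\^en and Sibony \cite{DNS10}. Those estimates do not apply to real hypersurfaces, which can carry the whole measure. Related decay properties appear in Diophantine approximation, for self-similar and conformal measures \cite{KLW04,DFSU21}. Our argument needs neither conformality nor a Markov structure. It rests on the observation that an analytic function can lose only a polynomial factor along a nested sequence of inverse branches, so that at many of these branches it renormalises into a fixed compact family.

Combined with the equidistribution theorems of Dinh and Sibony \cite{DS10a} and Haydn \cite{Hay99}, this bound lets us treat indicators of balls as if they were smooth functions of bounded norm. No comparison between an annulus and its ball is then needed. Section~\ref{sec:REPP} deduces a convergence theorem for REPP, which is applied to $\PP^k$ in Section~\ref{sec:Pk} and to rational maps in Section~\ref{sec:rational}.

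\section{Equilibrium states near real-analytic sets}\label{sec:analytic}

Let $f$ be a holomorphic endomorphism of $\PP^k$, $k\ge1$, of algebraic degree $d\ge2$. We use the Fubini--Study distance. Let $J$ be the support of the measure of maximal entropy, so that $f^{-1}(J)=J$. Let $\cE$ be the exceptional set, that is, the largest proper algebraic set with $f^{-1}(\cE)=\cE$. When $k=1$, $J$ is the Julia set and $J\cap\cE=\emptyset$. See \cite{DS10b} for background.

Throughout, $\mu$ is the equilibrium state of a potential $\phi\colon J\to\R$, with pressure $P(\phi)$, in one of two situations:
\begin{itemize}
\item[(I)] $k$ is arbitrary and $\phi=0$, so that $\mu$ is the measure of maximal entropy;
\item[(II)] $k=1$, $\phi$ is H\"older continuous and $\sup\phi<P(\phi)$.
\end{itemize}
The letters $C,c>0$ and $\vartheta\in(0,1)$ denote constants which may change from line to line. We use the following known facts.

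\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The measure $\mu$ has no atoms and its support is $J$. There is a positive H\"older function $\rho$ on $J$ such that, with $G=e^{\phi-P(\phi)}\rho/(\rho\circ f)$, the operator
\[
L\psi(y)=\sum_{f(x)=y}G(x)\psi(x),\qquad y\in J,
\]
satisfies $L1=1$ and $\int\psi\cdot(\chi\circ f^n)\,d\mu=\int L^n\psi\cdot\chi\,d\mu$ for bounded Borel $\psi,\chi$. Preimages are counted with multiplicity. In case (I), $\rho=1$ and $G=d^{-k}$. (See \cite{DS10b} for (I) and \cite{DU91,DPU96} for (II).)

\item\label{P2} The products $G_n=\prod_{j<n}G\circ f^j$ satisfy $G_n\le C\sigma^nd^{-(k-1)n}$ for some $\sigma\in(0,1)$. (Take $\sigma=1/d$ in (I) and $\sigma=e^{\sup\phi-P(\phi)}$ in (II).)

\item\label{P3} Put $V(y)=1+\log^+(1/\dist(y,\cE))$, with $V=1$ if $\cE=\emptyset$. For $\psi\in C^2(\PP^k)$ and $y\in J\setminus\cE$,
\[
\Big|L^n\psi(y)-\int\psi\,d\mu\Big|\le CV(y)\,\vartheta^n\|\psi\|_{C^2}.
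\]
(See \cite[Theorem 1.2]{DS10a} for (I), and the main theorem of \cite{Hay99}, applied to $\rho\psi$, for (II).)

\item\label{P4} We have $\mu(V>s)\le Ce^{-cs}$. (In (I) this follows from the exponential integrability of quasi-plurisubharmonic functions \cite{DNS10}. In (II), $V$ is bounded on $J$.)
\end{enumerate}

By \ref{P1}, if $g$ is a holomorphic inverse branch of $f^n$ and $A$ is a Borel subset of its domain, then
\begin{equation}\label{eq:jac}
\mu(g(A))=\int_AG_n\circ g\,d\mu .
\end{equation}

\begin{defn}
Let $\cA$ be a finite-dimensional vector space of real-analytic functions $\PP^k\to\R$. An \emph{$\cA$-target} is a non-empty set of the form $J\cap\{u>0\}$ with $u\in\cA$. An \emph{$\cA$-set of complexity $r$} is a set $J\cap A_1\cap\dots\cap A_r$, where each $A_i$ is $\{u_i>0\}$ or $\{u_i\le0\}$ for some $u_i\in\cA$.
\end{defn}

Targets have positive measure. If $\cA$ consists of the functions $H(z)/\|z\|^2$, with $H$ a Hermitian form on $\C^{k+1}$, then every open ball centred in $J$ cuts out an $\cA$-target.

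\begin{thm}\label{thm:sublevel}
Let $\cA$ be as above and let $K\subset J\setminus\cE$ be compact. There are $C,\alpha>0$ such that, for all $u\in\cA$ and $\delta>0$,
\[
\mu\Big(\Big\{x\in K:\ |u(x)|<\delta\max_K|u|\Big\}\Big)\le C\delta^\alpha .
\]
\end{thm}

\begin{rem}
The normalisation by $\max_K|u|$ allows $J$ to lie in a real-analytic set, as it does for $z\mapsto z^2$. If $J\cap\cE=\emptyset$, and in particular if $k=1$, one can take $K=J$.
\end{rem}

The later sections use the theorem through the following consequence.

\begin{cor}\label{cor:discrepancy}
Given $\cA$, $K$ and $r$, there are $C$ and $\vartheta$ such that every $\cA$-set $A\subset K$ of complexity $r$ satisfies
\[
|L^n\one_A(y)-\mu(A)|\le CV(y)\,\vartheta^n\qquad\text{for all }n\ge0,\ y\in J\setminus\cE.
\]
\end{cor}

\begin{proof}
Fix a smooth $\chi\colon\PP^k\to[0,1]$ equal to $1$ on $K$, with support disjoint from $\cE$. Put $K'=J\cap\supp\chi$. On $J$ we have $\one_A=\chi\prod_i\one_{A_i}$. If $u_i$ vanishes on $K'$, the $i$-th factor can be replaced by a constant. Otherwise normalise so that $\max_{K'}|u_i|=1$. Since $\cA$ has finite dimension, we can subtract from $u_i$ an element of $\cA$ vanishing on $K'$ to get $\|u_i\|_{C^2}\le C$.

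For $\delta\in(0,1]$, bound each remaining factor above and below by fixed smooth $[0,1]$-valued functions of $u_i/\delta$ which agree where $|u_i|\ge\delta$. This gives $\psi_-\le\one_A\le\psi_+$ on $J$, with $\|\psi_\pm\|_{C^2}\le C\delta^{-2}$. Theorem~\ref{thm:sublevel} for $K'$ gives $\int(\psi_+-\psi_-)\,d\mu\le C\delta^\alpha$. Apply \ref{P3} to $\psi_\pm$, with $\delta=\vartheta^{n/3}$.
\end{proof}

The proof of Theorem~\ref{thm:sublevel} occupies the remainder of the section.

\subsection{Preparatory results on backward orbits}

Let $(X_n)_{n\ge0}$ be the Markov chain on $J$ with transition operator $L$. It satisfies $f(X_{n+1})=X_n$. We write $\Prob_y$ for its law when $X_0=y$, and $\Prob_\mu$ for its stationary law.

\begin{lem}\label{lem:returns}
Let $W$ be a closed ball centred in $J$ and disjoint from $\cE$. Let $\tau_1<\tau_2<\cdots$ be the times $n\ge1$ at which $X_n\in W$. There is $c>0$ such that $\Prob_\mu(\tau_{\lceil cN\rceil}>N)\le C\vartheta^N$ for all $N\ge1$.
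\end{lem}

\begin{proof}
We use a state-dependent drift argument, as in \cite{MT94}. Let $y\in J\setminus\cE$. Since $f$ is Lipschitz and $f(\cE)=\cE$, we have $V(X_n)\le V(X_0)+Cn$. For $s\ge1$ there is a smooth $\psi$ with $\one_{\{V>s\}}\le\psi\le\one_{\{V>s-1\}}$ and $\|\psi\|_{C^2}\le Ce^{2s}$. By \ref{P3} and \ref{P4},
\[
\Prob_y(V(X_n)>s)\le Ce^{-cs}+CV(y)\vartheta^ne^{2s}.
\]
Put $s_n=1+n|\log\vartheta|/4$. Then, for some $\vartheta_1<1$,
\begin{align*}
\Ex_yV(X_n)&\le1+\int_1^{s_n}\Prob_y(V(X_n)>s)\,ds+(V(y)+Cn)\,\Prob_y(V(X_n)>s_n)\\
&\le C+CV(y)^2\vartheta_1^n.
\end{align*}
Applying \ref{P3} to a bump function in $W$ gives $\Prob_y(X_n\in W)\ge2c_0-CV(y)\vartheta^n$ with $c_0>0$. Hence, for a large constant $A$, the time $n(y)=\lceil A(1+\log V(y))\rceil$ satisfies
\[
\Ex_yV(X_{n(y)})\le C_0,\qquad \Prob_y(X_{n(y)}\in W)\ge c_0,
\]
with $C_0$ independent of $y$.

Set $T_0=0$ and $T_{i+1}=T_i+n(X_{T_i})$. For small $b>0$, the Cauchy--Schwarz and Jensen inequalities give
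\[
\Ex_y\big[e^{b\,n(X_{T_1})};\,X_{T_1}\notin W\big]\le(1-c_0)^{1/2}e^{b(A+1)}C_0^{bA}=:q<1.
\]
By the strong Markov property,
\[
\Ex_ye^{b\tau_1}\le\sum_{i\ge1}\Ex_y\big[e^{bT_i};\,X_{T_1},\dots,X_{T_{i-1}}\notin W\big]\le\frac{e^{b\,n(y)}}{1-q}\le CV(y).
\]
As $V$ is $\mu$-integrable and bounded on $W$, we get $\Ex_\mu e^{b\tau_M}\le C^M$ for all $M$. Markov's inequality finishes the proof.
\end{proof}

Let $Z$ be the hypersurface of critical values of $f$, and put $\beta=|\log\sigma|/4$. The next lemma follows the construction of inverse branches by Briend--Duval \cite{BD01} and Dinh--Sibony \cite[\S1.4]{DS10b}, keeping track of the time at which a branch is lost. It uses two facts from \cite[\S1.4]{DS10b}.
\begin{itemize}
\item \emph{Area--diameter inequality} \cite{BD01}. If a holomorphic disc in $\PP^k$ has small area $\eps$, the image of the concentric disc of half the radius has diameter at most $C\sqrt\eps$.
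\item \emph{Sibony--Wong theorem} \cite{SW80}. Consider a holomorphic germ at the centre of a ball in $\C^k$, and a set of complex lines through the centre of normalised measure at least $1/2$. If the germ continues along the disc cut out by each of these lines, with modulus at most $1$, then it extends, with modulus at most $2$, to a concentric ball whose relative size depends only on $k$.
\end{itemize}

\begin{lem}\label{lem:branches}
Let $a\in J\setminus\bigcup_{j\ge0}f^j(Z)$. For every sufficiently small ball $U$ centred at $a$, there are families $\cG_n$ of holomorphic inverse branches of $f^n$ on $U$, with $\cG_0=\{\mathrm{id}\}$, and numbers $p_n\ge0$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $g\in\cG_n$ and $n\ge1$, then $f\circ g\in\cG_{n-1}$ and $\diam g(U)\le C\vartheta^n$;
\item if $y\in J\cap U$ and $\omega$ is the first $n$ with $X_n\notin\{g(y):g\in\cG_n\}$, then $\Prob_y(\omega=n)\le p_n$;
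\item $\sum_{n\ge1}p_ne^{\beta n}\le\beta/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l$ be large and let $U_0$ be a ball around $a$, in an affine chart, containing no critical value of $f^l$. The constants in the counting below do not depend on $l$ or $U_0$.

There are $d^{kn}$ germs of inverse branches of $f^n$ at $a$. We call them germs of order $n$. For a line $\Lambda$ through $a$, put $D_\Lambda=\Lambda\cap U_0$; when $k=1$ there is just one line. A germ $g$ of order $n$ is \emph{regular on $\Lambda$} if it continues along $D_\Lambda$ without meeting the critical set of $f^n$. All germs of order at most $l$ extend to $U_0$ and are regular on every line. The discs $g(D_\Lambda)$ of distinct regular germs of order $n$ are disjoint. They lie in the curve $f^{-n}(\Lambda)$, whose degree and normalised area are at most $d^{(k-1)n}$.

Say that $\Lambda$ is \emph{bad} for a germ $g$ of order $n$ in the following two cases.
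\begin{itemize}
\item The germ $f\circ g$ is regular on $\Lambda$ and $g$ is not. Then $(f\circ g)(D_\Lambda)$ meets $Z$. No component of $f^{-(n-1)}(\Lambda)$ lies in $Z$, because $a\notin f^{n-1}(Z)$. By B\'ezout's theorem, this case concerns at most $Cd^{(k-1)n}$ germs.
\item The germ $g$ is regular on $\Lambda$ and $g(D_\Lambda)$ has area larger than $\sigma^{n/4}$. This concerns at most $\sigma^{-n/4}d^{(k-1)n}$ germs.
\end{itemize}
\emph{Reject} a germ of order $n>l$ if its bad lines have normalised measure larger than $\sigma^{n/4}$. By Fubini's theorem, at most $C\sigma^{-n/2}d^{(k-1)n}$ germs of order $n$ are rejected. Let $\cG_n$ consist of the germs $g$ of order $n$ such that none of $g,f\circ g,\dots,f^{n-1}\circ g$ is rejected.

Let $g\in\cG_n$ with $n>l$. On a set of lines of measure at least $1-\sum_{j>l}\sigma^{j/4}\ge1/2$, it is regular and its disc has area at most $\sigma^{n/4}$. Apply the area--diameter inequality, and then the Sibony--Wong theorem in a chart centred at $g(a)$. It follows that $g$ extends to a ball $U\subset U_0$ independent of $g$ and $n$, with $\diam g(U)\le C\sigma^{n/8}$. This proves (a), with a constant depending on $l$.

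If $\omega=n$, then $X_n$ is a preimage of some $g'(y)$ with $g'\in\cG_{n-1}$, and is not one of the distinct points $g(y)$ with $g\in\cG_n$. Counted with multiplicity, there are $d^k\#\cG_{n-1}-\#\cG_n$ such points, which is at most the number of rejected germs of order $n$. By \ref{P2}, (b) holds with $p_n=0$ for $n\le l$ and $p_n=C\sigma^{n/2}$ for $n>l$. Then (c) holds if $l$ is large. All three properties persist when $U$ is shrunk.
\end{proof}

\begin{defn}
Let $W\subset U\setminus\cE$ be a closed ball centred at $a$. An integer $t\ge1$ is a \emph{good time} for $x\in J$ if $f^t(x)\in W$ and $x=h_t(f^t(x))$ for some $h_t\in\cG_t$. The branch $h_t$ is unique, since distinct inverse branches of $f^t$ on $U$ have disjoint images.
\end{defn}

\begin{lem}\label{lem:good}
There is $c_1>0$ such that the set of points with fewer than $c_1N$ good times in $[1,N]$ has $\mu$-measure at most $C\vartheta^N$.
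\end{lem}

\begin{proof}
Let $\omega_i$ be the time $\omega$ of Lemma~\ref{lem:branches} for the chain restarted at $\tau_i$. Call $i$ \emph{lost} if $\omega_i<\infty$. If $i$ is not lost and $\tau_i<N$, then $N-\tau_i$ is a good time for $X_N$, and $X_N$ has law $\mu$ under $\Prob_\mu$. By Lemma~\ref{lem:returns}, it suffices to show that the probability of at least $M/2$ lost indices in $[1,M]$ is exponentially small in $M$.

Let $i_1$ be the first lost index, and let $i_{j+1}$ be the first lost index which is at least $i_j+\omega_{i_j}$. The number of lost indices in $[1,M]$ is at most $\sum_{i_j\le M}\omega_{i_j}$. Since $\tau_{i+m}\ge\tau_i+m$, the event $\{\omega_i=m\}$ is determined by time $\tau_{i+m}$. So any prescribed finite list $(i_j,m_j)$ of values of $(i_j,\omega_{i_j})$ has probability at most $\prod_jp_{m_j}$. Summing over the subsets $\{i_j\}$ of $[1,M]$ and over the $m_j$ with $\sum_jm_j\ge M/2$, we get the bound
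\[
e^{-\beta M/2}\Big(1+\sum_{m\ge1}p_me^{\beta m}\Big)^M\le e^{-\beta M/4}.\qedhere
\]
\end{proof}

\subsection{The smallest analytic manifold containing a piece of $J$}

Let $m$ be the least integer such that, for some open set $O$ meeting $J$, the set $J\cap O$ lies in a real-analytic submanifold $\cM$ of $O$ of dimension $m$. Then $1\le m\le2k$, because $J$ has no isolated points. The measure of maximal entropy charges no proper algebraic set, so we can pick
\[
a\in(J\cap O)\setminus\Big(\cE\cup\bigcup_{j\ge0}f^j(Z)\Big).
\]
After shrinking $O$, there are real-analytic coordinates $(\xi,\xi')\colon O\to\R^m\times\R^{2k-m}$, vanishing at $a$, with $\cM=\{\xi'=0\}$. We work in an affine chart centred at $a$. Take a ball $U\subset O$ as in Lemma~\ref{lem:branches}, so small that $\xi(z)=\Xi(z,\bar z)$ for a holomorphic Lipschitz map $\Xi\colon U\times U\to\C^m$.

Let $\Delta$ be the open unit ball of $\C^m$ and let $I=\Delta\cap\R^m$. After multiplying $\xi$ by a constant, the inverse of $\xi|_{\cM}$ extends to a holomorphic map $\gamma$ from a neighbourhood of $\overline\Delta$ into $U$. Its restriction to $I$ is bi-Lipschitz, and $\gamma(I)=\cM\cap U_1$ for an open neighbourhood $U_1\subset U$ of $a$. Define a measure on $I$ by $\nu(A)=\mu(\gamma(A))$. Its support is $I\cap\gamma^{-1}(J)$.

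\begin{lem}\label{lem:unique}
A real-analytic function on $I$ which vanishes on $\supp\nu$ vanishes identically.
\end{lem}

\begin{proof}
We may assume that the function is real-valued. If it is not identically zero, choose $x\in\supp\nu$ at which its order of vanishing $s\ge1$ is minimal. Some derivative of order $s-1$ has non-zero gradient at $x$, and it vanishes on $\supp\nu$. Near $\gamma(x)$, the set $J$ then lies in an analytic submanifold of dimension $m-1$, which is impossible.
\end{proof}

Fix a closed ball $W$ centred at $a$, with $2W\subset U_1\setminus\cE$ and $\Xi(2W\times2W)\subset\frac14\Delta$. Good times will refer to this ball. The set $W_0=I\cap\gamma^{-1}(J\cap W)$ is a compact subset of $\frac14I$, and the good times of $x\in W_0$ are by definition those of $\gamma(x)$.

Let $\cS_n=\{g\in\cG_n:g(U)\cap W\ne\emptyset\}$. Choose $n_0$ such that $g(U)\subset2W$ for all $g\in\cS_n$ with $n\ge n_0$. For such $g$, define a holomorphic map $\hat g\colon\Delta\to\frac14\Delta$ by
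\[
\hat g(x)=\Xi\Big(g(\gamma(x)),\ \overline{g(\gamma(\bar x))}\Big).
\]
On $I$ it equals $\xi\circ g\circ\gamma$. The function $\xi'\circ g\circ\gamma$ vanishes on $\supp\nu$, since $f^{-1}(J)=J$. By Lemma~\ref{lem:unique} it vanishes on $I$. Hence $g\circ\gamma=\gamma\circ\hat g$ on $I$.

\begin{lem}\label{lem:system}
The following hold for $n\ge n_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\in\cS_n$, then $\diam\hat g(\Delta)\le C\vartheta^n$, and $\hat g(\frac12I)$ contains the ball of $\R^m$ with centre $\hat g(0)$ and radius $e^{-Cn}$.
\item The sets $\hat g(I)$, $g\in\cS_n$, are disjoint. There is a constant $C_2$ such that, for Borel $A\subset I$,
\[
C_2^{-1}\nu(A)\le\frac{\nu(\hat g(A))}{\nu(\hat g(I))}\le C_2\,\nu(A).
\]
\item If $t\ge n_0$ is a good time for $x\in W_0$, then $h_t\in\cS_t$ and $x=\hat h_t(x_t)$ for a point $x_t\in W_0$. If $t'\ge t+n_0$ is another good time, then $\hat h_{t'}=\hat h_t\circ\hat g$ for some $g\in\cS_{t'-t}$ with $x_t\in\hat g(I)$.
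\end{enumerate}
\end{lem}

\begin{proof}
(a) The diameter bound holds because $\Xi$ is Lipschitz. On $I$ we have $f^n\circ\gamma\circ\hat g=\gamma$, so $|\hat g(x)-\hat g(x')|\ge e^{-Cn}|x-x'|$. Invariance of domain gives the ball.

(b) Distinct branches have disjoint images. By Lemma~\ref{lem:branches}(a) and the H\"older continuity of $\phi$, the values of $G_n\circ g$ on $J\cap U$ differ by at most a bounded factor. Now use \eqref{eq:jac}.

(c) The image $h_t(U)$ contains $\gamma(x)\in W$. Define $x_t$ by $\gamma(x_t)=f^t(\gamma(x))$. The branch $g=f^t\circ h_{t'}$ belongs to $\cG_{t'-t}$ and sends $\gamma(x_{t'})$ to $\gamma(x_t)\in W$, so $g\in\cS_{t'-t}$. The inverse branches $h_t\circ g$ and $h_{t'}$ agree at $\gamma(x_{t'})$, hence on $U$. Thus $\hat h_{t'}=\hat h_t\circ\hat g$ on $I$, and by the identity theorem on $\Delta$.
\end{proof}

\subsection{Renormalisation of analytic functions}

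\begin{defn}
An \emph{admissible family} is a set $\cF$ of holomorphic functions on a connected open set $\Omega\subset\C^m$ containing $I$, which is compact for locally uniform convergence and does not contain the zero function.
\end{defn}

By Montel's theorem, for each $\kappa>0$ the family
\[
\cK_\kappa=\Big\{R\text{ holomorphic on }\Delta:\ \sup_\Delta|R|\le1,\ \sup_{\frac12\Delta}|R|\ge e^{-\kappa}\Big\}
\]
is admissible.

Let $\cF$ be admissible. By compactness there are $A$ and $c$ such that, at each point of $\frac14I$, each $Q\in\cF$ has a derivative of order at most $A$ with modulus at least $c$. By Taylor's formula, the supremum of $|Q|$ on a real ball of small radius $r$ centred in $\frac14I$ is at least $cr^A$. Lemma~\ref{lem:system}(a) therefore gives $n_1\ge n_0$ and $C_1$ such that, for $Q\in\cF$ and $h\in\cS_n$ with $n\ge n_1$, the set $\hat h(\Delta)$ lies in a fixed compact subset of $\Omega$ and
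\begin{equation}\label{eq:size}
e^{-C_1n}\le\|Q\|_h\le C_1,\qquad\text{where }\|Q\|_h:=\sup_\Delta|Q\circ\hat h|.
\end{equation}
For such $h$, put $Q_h=(Q\circ\hat h)/\|Q\|_h$. We call $h$ \emph{tame} for $Q$ if $Q_h\in\cK_\kappa$, with $\kappa$ as in the next lemma. A \emph{tame time} is a good time $t\ge n_1$ whose branch $h_t$ is tame.

\begin{lem}\label{lem:tame}
For every admissible $\cF$ there are $\kappa,c_2>0$ with the following property. For all $Q\in\cF$ and $N\ge1$, the set of $x\in W_0$ with fewer than $c_2N$ tame times in $[1,N]$ has $\nu$-measure at most $C\vartheta^N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:good}, we may assume that $N$ is large and that $x$ has at least $c_1N$ good times in $[1,N]$. Among them choose $t_1<\dots<t_s$, with $t_1\ge n_1$, gaps at least $n_1$, and $s\ge c_1N/(2n_1)$. Since every $\hat g$ maps $\Delta$ into $\frac12\Delta$, Lemma~\ref{lem:system}(c) gives
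\[
\|Q\|_{h_{t_{i+1}}}\le\sup_{\frac12\Delta}|Q\circ\hat h_{t_i}|\le\|Q\|_{h_{t_i}}.
\]
So these norms decrease with $i$, and they drop by a factor at least $e^\kappa$ after each time which is not tame. By \eqref{eq:size}, at most $1+(C_1N+\log C_1)/\kappa$ of the $t_i$ fail to be tame. This is at most $s/2$ for a large $\kappa$ depending only on $\cF$.
\end{proof}

We use this lemma twice: first to show that zero sets are null, and then to turn that qualitative fact into a power bound.

\begin{lem}\label{lem:null}
If $Q$ is holomorphic on $\Delta$ and not identically zero, then $\Sigma=W_0\cap\{Q=0\}$ satisfies $\nu(\Sigma)=0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:tame} to $\{Q\}$. The function $R\mapsto\nu(R\ne0)$ is lower semicontinuous on $\cK_\kappa$, and it is positive by Lemma~\ref{lem:unique}. It is therefore bounded below by some $c>0$.

Let $\Gamma_n$ be the union of those sets $\hat h(I)$ which meet $\Sigma$, where $h\in\cS_n$ is tame. By Lemma~\ref{lem:system}(a),(b),
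\[
\nu(\Gamma_n)\le C\nu(\Gamma_n\cap\{Q\ne0\})\le C\nu\big(0<\dist(\cdot,\Sigma)\le C\vartheta^n\big)\xrightarrow[n\to\infty]{}0.
\]
On the other hand, a point of $\Sigma$ belongs to $\Gamma_t$ at each of its tame times $t$. Hence $\frac1N\sum_{n\le N}\nu(\Gamma_n)\ge c_2(\nu(\Sigma)-C\vartheta^N)$. Let $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:local}
For every admissible $\cF$ there are $C,\alpha>0$ such that $\nu(W_0\cap\{|Q|\le\delta\})\le C\delta^\alpha$ for all $Q\in\cF$ and $\delta>0$.
\end{prop}

\begin{proof}
Take $\kappa$ and $c_2$ from Lemma~\ref{lem:tame}. For $R\in\cK_\kappa$, let $\Sigma(R,\eps)$ be the $\eps$-neighbourhood in $I$ of $W_0\cap\{|R|\le\eps\}$. If $R_j\to R$ in $\cK_\kappa$ and $\eps_j\to0$, then $\Sigma(R_j,\eps_j)$ is eventually contained in any given neighbourhood of $W_0\cap\{R=0\}$. By Lemma~\ref{lem:null} and compactness, $\nu(\Sigma(R,\eps))\to0$ as $\eps\to0$, uniformly on $\cK_\kappa$.

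Put $\eta=4^{-1/c_2}$. Choose $\eps$ such that $C_2\,\nu(\Sigma(R,\eps))\le\eta$ for all $R\in\cK_\kappa$. Then choose $\ell\ge n_1$ such that $\diam\hat g(\Delta)<\eps$ for all $g\in\cS_n$ with $n\ge\ell$.

Let $Q\in\cF$. Consider the points $x\in W_0$ which have at least $c_2N$ tame times in $[1,N]$ and satisfy
\[
|Q(x)|\le\eps e^{-C_1N}.
\]
Each has $s=\lceil c_2N/\ell\rceil$ tame times $t_1<\dots<t_s\le N$ which are congruent modulo $\ell$. There are at most $\ell\,2^{N/\ell+1}$ such lists of times. Fix one, and let $\Gamma_i$ be the union of the sets $\hat h_{t_i}(I)$ over all the points $x$ under consideration which have this list.

Take one of these points, and write $h=h_{t_i}$ and $\hat h_{t_{i+1}}=\hat h\circ\hat g$, where $i<s$. By \eqref{eq:size}, $|Q_h(x_{t_i})|=|Q(x)|/\|Q\|_h\le\eps$. The set $\hat g(I)$ contains $x_{t_i}\in W_0$ and has diameter less than $\eps$. Therefore
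\[
\hat h_{t_{i+1}}(I)\subset\hat h\big(\Sigma(Q_h,\eps)\big).
\]
The right-hand side depends on $x$ only through $h$. Since $h$ is tame, Lemma~\ref{lem:system}(b) bounds its measure by $\eta\,\nu(\hat h(I))$. The sets $\hat h(I)$ are disjoint, so $\nu(\Gamma_{i+1})\le\eta\,\nu(\Gamma_i)$. Thus $\nu(\Gamma_s)\le\eta^{s-1}\le\eta^{-1}4^{-N/\ell}$.

Summing over the lists and adding the exceptional set of Lemma~\ref{lem:tame}, we obtain
\[
\nu\big(W_0\cap\{|Q|\le\eps e^{-C_1N}\}\big)\le2\ell\eta^{-1}2^{-N/\ell}+C\vartheta^N
\]
for all $N$. This is the required power bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublevel}]
By \ref{P3}, there are $q\ge1$ and $c>0$ with $L^q\one_W\ge c$ on $K$. Hence $K\subset f^q(J\cap W)$, and $\mu(A)\le c^{-1}\mu(W\cap f^{-q}A)$ for Borel $A\subset K$.

The functions $Q^u=u\circ f^q\circ\gamma|_I$, $u\in\cA$, form a finite-dimensional space of real-analytic functions. They extend holomorphically to a common connected neighbourhood of $I$. On this space $\|Q\|=\sup_{\frac12I}|Q|$ is a norm, and its unit sphere is admissible. Since $\max_K|u|\le\|Q^u\|$, Proposition~\ref{prop:local} gives
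\[
\mu\big(K\cap\{|u|<\delta\textstyle\max_K|u|\}\big)\le c^{-1}\nu\big(W_0\cap\{|Q^u|<\delta\|Q^u\|\}\big)\le C\delta^\alpha.\qedhere
\]
\end{proof}

\section{Convergence of Rare Events Point Processes}\label{sec:REPP}

For a Borel set $B$ with $\mu(B)>0$, let $\mu_B$ be the conditional measure on $B$, and let $r_B(x)=\inf\{i\ge1:f^i(x)\in B\}$.

\begin{defn}
The REPP of a sequence of sets $(B_n)$ are the point processes on $[0,\infty)$ given, under $\mu$, by
\[
N_n=\sum_{i\ge0}(\one_{B_n}\circ f^i)\,\delta_{i\mu(B_n)}.
\]
We also put $S_{n,M}=\sum_{i=1}^M\one_{B_n}\circ f^i$.
\end{defn}

A compound Poisson process with intensity $\theta$ and multiplicity law $\pi$ on $\{1,2,\dots\}$ places independent masses of law $\pi$ at the points of a Poisson process of intensity $\theta$. When it is the limit of $(N_n)$, the number $\theta$ is the extremal index. The standard Poisson process has $\theta=1$ and $\pi(1)=1$.

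\begin{thm}\label{thm:REPP}
Let $K\subset J\setminus\cE$ be compact, and let $B_n\subset K$ be $\cA$-targets with $\mu(B_n)\to0$. Assume that, for each $M$, the law of $S_{n,M}$ under $\mu_{B_n}$ converges to that of a variable $S_M$. Then $S_M$ converges in law to a finite variable $S$ as $M\to\infty$, and $N_n$ converges in distribution to the compound Poisson process with
\[
\theta=\Prob(S=0)>0,\qquad\pi(j)=\frac{\Prob(S=j-1)-\Prob(S=j)}{\theta}.
\]
\end{thm}

\begin{rem}\label{rem:subseq}
By a diagonal argument, the assumption on $S_{n,M}$ always holds along a subsequence. The description of clusters through short returns, and the recursion used below, are standard; compare \cite{HSV99,FFT13,HV20}. The new input is Corollary~\ref{cor:discrepancy}.
\end{rem}

\begin{proof}
Write $B=B_n$, $\eps=\mu(B)$ and $Y_i=\one_B\circ f^i$. Since $V$ is bounded on $K$, Corollary~\ref{cor:discrepancy} gives
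\begin{equation}\label{eq:short}
\mu(B\cap f^{-i}B)=\int_BL^i\one_B\,d\mu\le\eps(\eps+C\vartheta^i).
\end{equation}
So the variables $S_M$ have bounded means. They increase stochastically with $M$, and hence converge in law to a finite $S$.

Each subset of $B$ defined by prescribing $Y_1,\dots,Y_M$ is a set of complexity $M+1$ for the space spanned by the functions $u\circ f^i$, with $u\in\cA$ and $0\le i\le M$. Since $V$ is integrable, Corollary~\ref{cor:discrepancy} also gives $C_M$ and $\vartheta_M<1$ such that
\begin{equation}\label{eq:mix}
\Big|\int\Psi\cdot(\chi\circ f^i)\,d\mu-\int\Psi\,d\mu\int\chi\,d\mu\Big|\le C_M\vartheta_M^i
\end{equation}
whenever $\Psi=Y_0\,\Phi(Y_1,\dots,Y_M)$ and $\Phi,\chi$ take values in $[0,1]$.

Let $h\ge0$ be a Lipschitz function on $[0,\infty)$ vanishing on $[T,\infty)$. Put
\[
z_j=e^{-h(j\eps)},\qquad\Pi_j=\prod_{i\ge j}z_i^{Y_i},\qquad v_j=\int\Pi_j\,d\mu,\qquad H_{n,M}(z)=\int z^{S_{n,M}}\,d\mu_B.
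\]
Then $v_0=\int e^{-N_n(h)}d\mu$, $v_j=1$ for $j\ge T/\eps$, and
\[
v_{j+1}-v_j=(1-z_j)\int Y_j\,\Pi_{j+1}\,d\mu.
\]
Fix $M$ and let $b=\lceil\eps^{-1/2}\rceil$. We modify the last integral in three steps. First remove the factors with $j+M<i<j+b$, which by \eqref{eq:short} costs at most $\eps(b\eps+C\vartheta^M)$. Next replace $z_{j+1},\dots,z_{j+M}$ by $z_j$, at a cost $O(M^2\eps^2)$. Finally separate the factor $\Pi_{j+b}$ using \eqref{eq:mix}, at a cost $C_M\vartheta_M^b=o(\eps)$. Since $|v_{j+b}-v_{j+1}|\le b\eps$, we find
\[
v_j=\big(1-\eps(1-z_j)H_{n,M}(z_j)\big)v_{j+1}+O(\eps\vartheta^M)+o(\eps),
\]
uniformly in $j$, where the constant in the $O$-term does not depend on $M$. Iterate over $j<T/\eps$, let $n\to\infty$, and then let $M\to\infty$. This gives
\[
\lim_{n\to\infty}\int e^{-N_n(h)}d\mu=\exp\Big(-\int_0^\infty(1-e^{-h(t)})\,\Ex\big[e^{-h(t)S}\big]\,dt\Big).
\]

The sequence $(N_n)$ is tight, as the mean of $N_n([0,T])$ is at most $T+\eps$. So it converges to a point process with this Laplace functional. That process has stationary independent increments, and is therefore compound Poisson, with
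\[
\theta\Big(1-\sum_{j\ge1}\pi(j)z^j\Big)=(1-z)\,\Ex z^S.
\]
The right-hand side is not identically zero, so $\theta>0$. Comparing coefficients gives the formulas.
\end{proof}

The same estimates give an error term which is uniform in the target.

\begin{cor}\label{cor:rate}
For an $\cA$-target $B\subset K$, let $p(B)$ be the least $i\ge1$ with $\mu(B\cap f^{-i}B)>0$. There are $C$ and $\vartheta$, independent of $B$, such that
\[
\sup_{t\ge0}\big|\mu\big(\mu(B)\,r_B>t\big)-e^{-t}\big|\le C\Big(\vartheta^{p(B)}+\mu(B)\big(1+|\log\mu(B)|\big)\Big).
\]
\end{cor}

\begin{proof}
Let $\eps=\mu(B)$ and $v_j=\mu(r_B>j)$. By invariance, $v_j-v_{j+1}=\mu(B\cap\{r_B>j\})$. Choose $b=O(1+|\log\eps|)$ such that the bound in \eqref{eq:mix}, with $M=0$ and $i=b$, is at most $\eps^2$. Ignoring the visits at times $1\le i<b$, we get from \eqref{eq:short} and \eqref{eq:mix} that
\[
v_{j+1}=(1-\eps)v_j+O\big(\eps(b\eps+\vartheta^{p(B)})\big).
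\]
Summing a geometric series gives $v_j=(1-\eps)^j+O(b\eps+\vartheta^{p(B)})$. Finally, $(1-\eps)^{\lfloor t/\eps\rfloor}=e^{-t}+O(\eps)$ uniformly in $t$.
\end{proof}

\section{Dichotomy for endomorphisms of projective spaces}\label{sec:Pk}

We say that sets $B_n$ \emph{shrink to} $\zeta$ if $\sup_{x\in B_n}\dist(x,\zeta)\to0$. For a periodic point $\zeta\in J$ of prime period $p$, put
\[
w=G_p(\zeta)=\exp\Big(\sum_{j=0}^{p-1}\phi(f^j(\zeta))-pP(\phi)\Big)\in(0,1).
\]
For the measure of maximal entropy, $w=d^{-kp}$.

\begin{thm}\label{thm:Pk}
Let $f$ be any holomorphic endomorphism of $\PP^k$ of degree $d\ge2$, and let $\mu$ be as in \textup{(I)} or \textup{(II)}. Let $\zeta\in J\setminus\cE$, and let $(B_n)$ be $\cA$-targets shrinking to $\zeta$, for instance those cut out by balls centred at $\zeta$ with radii tending to $0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\zeta$ is not periodic, $N_n$ converges in distribution to the standard Poisson process.
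\item If $\zeta$ has prime period $p$, every subsequence of $(N_n)$ has a further subsequence converging to a compound Poisson process with $\theta\ge1-w\deg_\zeta(f^p)$, where $\deg_\zeta$ is the local degree.
\item Suppose also that $f^p$ has a local inverse $g$ fixing $\zeta$, and that $g(B_n)\subset B_n$ for large $n$. Then $N_n$ converges to the compound Poisson process with $\theta=1-w$ and $\pi(j)=\theta(1-\theta)^{j-1}$. This applies to balls centred at $\zeta$ whenever $\|Df^p(\zeta)^{-1}\|<1$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $\psi$ be a real-analytic observable on $\PP^k$ whose restriction to $J$ is maximal only at $\zeta$. Its exceedance sets $J\cap\{\psi>t\}$ are targets for the span of $1$ and $\psi$, and they shrink to $\zeta$ as $t\uparrow\psi(\zeta)$. So the theorem describes the extremes of $\psi$ even when $\zeta$ is not a critical point of $\psi$, as for a coordinate function.
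\end{rem}

Since $\mu$ has no atoms, $\mu(B_n)\to0$. For large $n$ the targets lie in a compact subset of $J\setminus\cE$. By Theorem~\ref{thm:REPP}, only returns within a fixed time $M$ need to be examined.

\subsection{The case where $\zeta$ is not periodic}

By continuity, $B_n\cap f^{-i}B_n=\emptyset$ for $1\le i\le M$ and $n$ large. Thus $S=0$, which proves (i).\qed

\subsection{The case where $\zeta$ is periodic}

For $n$ large and $1\le i\le M$, the set $B_n\cap f^{-i}B_n$ is empty unless $p$ divides $i$.

We first prove (ii). The existence of compound Poisson limits follows from Remark~\ref{rem:subseq}. By stationarity,
\begin{align*}
\mu(Y_0=1,\ Y_1=\dots=Y_M=0)&=\mu(Y_0=\dots=Y_{M-1}=0,\ Y_M=1)\\
&=\Prob_\mu(X_0\in B_n,\ X_1,\dots,X_M\notin B_n).
\end{align*}
If $X_0,X_i\in B_n$ with $1\le i\le M$, then $p$ divides $i$, and $X_p=f^{i-p}(X_i)$ is within $o(1)$ of $\zeta$. Given $X_0$, this has probability at most $w\deg_\zeta(f^p)+o(1)$. Hence $\Prob(S=0)\ge1-w\deg_\zeta(f^p)$.

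In the setting of (iii), for $jp\le M$ and $n$ large, we have $B_n\cap f^{-jp}B_n=g^j(B_n)$. These sets decrease with $j$. By \eqref{eq:jac} and the continuity of $G$,
\[
\mu_{B_n}(S_{n,M}\ge j)=\frac{\mu(g^j(B_n))}{\mu(B_n)}\xrightarrow[n\to\infty]{}w^j.
\]
So $\Prob(S\ge j)=w^j$ for all $j$, and Theorem~\ref{thm:REPP} gives the stated law.\qed

\section{Dichotomy for rational maps and its failure at Cremer points}\label{sec:rational}

Let $k=1$, and let $\zeta\in J$ have prime period $p$ and multiplier $\lambda=(f^p)'(\zeta)$. Then $\zeta$ is repelling ($|\lambda|>1$), parabolic ($\lambda$ is a root of unity), or a Cremer point ($|\lambda|=1$ and $\lambda$ is not a root of unity). The last case occurs, for example, at the origin for $z\mapsto\lambda z+z^2$, for a residual set of $\lambda$ in the unit circle. See \cite{Mil06}.

\begin{thm}\label{thm:rational}
Let $f$ be any rational map of degree $d\ge2$. Let $\mu$ be its measure of maximal entropy or, more generally, the equilibrium state of a H\"older potential $\phi$ on $J$ with $\sup\phi<P(\phi)$. Let $\zeta$ be any point of $J$, and let $N_n$ be the REPP of spherical discs centred at $\zeta$ with radii tending to $0$.
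\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\zeta$ is not periodic, $N_n$ converges to the standard Poisson process.
\item If $\zeta$ is repelling, or parabolic with $\lambda=1$, then $N_n$ converges to the compound Poisson process with $\theta=1-w$ and $\pi(j)=\theta(1-\theta)^{j-1}$.
\item If $\lambda$ is a primitive $q$-th root of unity with $q\ge2$, every limit of a subsequence of $(N_n)$ is compound Poisson with $1-w\le\theta\le1-w^q$.
\item If $\zeta$ is a Cremer point, $N_n$ converges to the standard Poisson process.
\end{enumerate}
In particular, the limit is standard Poisson if and only if $\zeta$ is not periodic or is a Cremer point.
\end{thm}

\begin{rem}
For $z\mapsto1-2z^2$, the measure of maximal entropy is the absolutely continuous invariant measure on $[-1,1]$. The two formulas for the extremal index in \cite{BF23}, on and off the critical orbit, both reduce to the value $1-2^{-p}$ given by (ii).
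\end{rem}

Since $J\cap\cE=\emptyset$, part (i) and the repelling case follow from Theorem~\ref{thm:Pk}. In the other cases, rotate the sphere so that $\zeta=0$. Then $B_n=J\cap\{|z|<r_n\}$ with $r_n\to0$. Write $F=f^p$, and let $g$ be its local inverse fixing $0$.

\subsection{The case where $\zeta$ is parabolic}

Let $q\ge1$ be the order of $\lambda$. Then $F^q(z)=z(1+bz^s+O(z^{s+1}))$ with $b\ne0$ and $s\ge1$. By the Leau--Fatou flower theorem \cite[\S10]{Mil06}, $J$ is tangent at $0$ to the repelling directions: $\arg(bz^s)\to0$ as $z\to0$ in $J$. So $|F^q(z)|>|z|$ for small $z\in J\setminus\{0\}$, and $g^q(B_n)\subset B_n$ for large $n$.

If $q=1$, Theorem~\ref{thm:Pk}(iii) completes the proof of (ii). If $q\ge2$, then for $M\ge pq$,
\[
\mu_{B_n}(S_{n,M}\ge1)\ge\frac{\mu(g^q(B_n))}{\mu(B_n)}\xrightarrow[n\to\infty]{}w^q.
\]
Hence $\theta\le1-w^q$ for every limit. Theorem~\ref{thm:Pk}(ii) gives the rest of (iii).\qed

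\subsection{The case where $\zeta$ is a Cremer point}

We show that the mass of a small disc concentrates along finitely many directions. An irrational rotation moves these directions off themselves, and this prevents short returns.

Since $F$ is not linear, $F(z)=\lambda z(1+bz^s+O(z^{s+1}))$ with $b\ne0$ and $s\ge1$. Put $\Lambda=\lambda^s$, which is not a root of unity, and $b'=b/(\Lambda-1)$. By induction, for each fixed $j$,
\[
F^j(z)=\lambda^jz\big(1+b'(\Lambda^j-1)z^s+O(z^{s+1})\big).
\]
For $z\ne0$, let $v(z)=b'z^s/|b'z^s|$. Then
\begin{align}
\log\frac{|F^j(z)|}{|z|}&=|b'|\,|z|^s\big(\operatorname{Re}(\Lambda^jv(z))-\operatorname{Re}v(z)\big)+O(|z|^{s+1}),\label{eq:modulus}\\
v(F^j(z))&=\Lambda^jv(z)+O(|z|).\label{eq:direction}
\end{align}
For $\eta\in(0,1)$, put $B_n^\eta=\{z\in B_n\setminus\{0\}:\operatorname{Re}v(z)\ge-1+2\eta\}$.

\begin{lem}\label{lem:cremer}
For each $\eta\in(0,1)$, we have $\mu(B_n^\eta)/\mu(B_n)\to0$.
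\end{lem}

\begin{proof}
Fix $M_1\ge1$. Rotation by $\Lambda$ is minimal on the unit circle. So there is $M_2$ such that, for every $v$ of modulus one, some $j\in[M_1,M_2]$ satisfies $\operatorname{Re}(\Lambda^jv)\le-1+\eta$. For $n$ large and $z\in B_n^\eta$, choose such a $j$ for $v(z)$. By \eqref{eq:modulus}, $|F^j(z)|<|z|$, and hence $F^j(z)\in B_n$. Using \eqref{eq:short},
\[
\frac{\mu(B_n^\eta)}{\mu(B_n)}\le\sum_{j=M_1}^{M_2}\frac{\mu(B_n\cap F^{-j}B_n)}{\mu(B_n)}\le M_2\,\mu(B_n)+C\vartheta^{M_1}.
\]
Let $n\to\infty$ and then $M_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(iv)}]
Fix $j\ge1$. Since $\Lambda^j\ne1$, we can choose $\eta$ so that the arc $\{|v|=1,\ \operatorname{Re}v<-1+2\eta\}$ is at positive distance from its rotation by $\Lambda^j$. By \eqref{eq:direction}, for $n$ large and $z\ne0$ in $B_n\cap F^{-j}B_n$, at least one of $z$ and $F^j(z)$ lies in $B_n^\eta$. By invariance and Lemma~\ref{lem:cremer},
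\[
\mu(B_n\cap F^{-j}B_n)\le2\mu(B_n^\eta)=o(\mu(B_n)).
\]
For large $n$ there is no return at a fixed time not divisible by $p$. So $S_{n,M}\to0$ in $\mu_{B_n}$-probability for every $M$, and Theorem~\ref{thm:REPP} applies with $S=0$.
\end{proof}

\end{document}
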